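# A short proof of the formulas for the quasi-split rank one ıcanonical basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Chen determined the transition matrices between the monomial basis and the ıcanonical basis of the quasi-split ıquantum group inside $U_q(\mathfrak{sl}_3)$. We give a short proof. The matrices are the change-of-basis matrices between two explicit families of products in $\mathbb Q(q)[[z]]$, and the estimate that characterizes the ıcanonical basis can be read off from these products. The proof covers both transition matrices, both parities and both parameter choices, on the modified algebra and on all finite-dimensional simple modules. It also gives positivity and stability.

## 1. Introduction

### 1.1. Previous work

Bao and Wang [BW] constructed ıcanonical bases for quantum symmetric pairs. For the quasi-split pair attached to $\mathfrak{sl}_3$, Wang and Zhang [WZ] introduced a monomial basis of each simple module and expanded it in Lusztig's canonical basis. Watanabe [W] proved stability of ıcanonical bases in real rank one. Chen [C] found the explicit formulas in Theorem 1 below. His proof is the only earlier one we know.

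Chen expands a candidate element in the canonical basis and bounds the degrees of the resulting alternating $q$-binomial sums. He first treats monomials with two factors, using a different recurrence for each parity. He then reduces three factors to two, case by case. The inverse matrix takes a four-case computation, and the positive formula for the coefficients takes a further induction. These arguments occupy Sections 4–6 and 8 and the appendix of [C].

### 1.2. Setting

We use the symmetric quantum integers $[s]=(q^s-q^{-s})/(q-q^{-1})$, with the usual factorials $[k]!$, binomials ${s\brack k}$ and divided powers $u^{(k)}=u^k/[k]!$. A product whose upper limit is smaller than its lower limit equals $1$.

Let $\mathbf U=U_q(\mathfrak{sl}_3)$, with generators $E_h,F_h,K_h^{\pm1}$ for $h=1,2$. Let $(\varsigma_1,\varsigma_2)$ be $(1,0)$ or $(0,1)$. The subalgebra $\mathbf U^\imath$ is generated by $(K_1K_2^{-1})^{\pm1}$ and
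$$B_1=F_1+q^{\varsigma_1}E_2K_1^{-1},\qquad B_2=F_2+q^{\varsigma_2}E_1K_2^{-1}.$$
Its modified form $\dot{\mathbf U}^\imath$ has idempotents $1_\zeta$ for $\zeta\in\mathbb Z$.

Throughout, fix $\zeta\in\mathbb Z$, indices $\{i,j\}=\{1,2\}$, and an integer $r\ge0$. For $a,c\ge 0$ put $b=a+c+r$ and
$$\mathsf F_{a,c}=F_j^{(a)}F_i^{(b)}F_j^{(c)},\qquad \mathsf M_{a,c}=B_j^{(a)}B_i^{(b)}B_j^{(c)}1_\zeta .$$
Thus lowering $a$ or $c$ also lowers $b$. Let $L(\lambda)$ be the simple $\mathbf U$-module with highest weight vector $\eta$ and dominant highest weight $\lambda=(\lambda_1,\lambda_2)$. We always assume $\lambda_1-\lambda_2=\zeta$.

The following facts define the bases in question.

* **Canonical basis** [L, Chapter 14]. As $i,r,a,c$ vary, the $\mathsf F_{a,c}$ make up the canonical basis of $\mathbf U^-$. They are distinct for fixed $i$ and $r$. The nonzero vectors $\mathsf F_{a,c}\eta$ make up the canonical basis of $L(\lambda)$. Let $\mathcal L$ be its $\mathbb Z[q^{-1}]$-span.

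* **ıCanonical basis of $L(\lambda)$** [BW, Theorems 5.7 and 5.10]. There is an involution $\psi_\imath$ of $L(\lambda)$, antilinear for $q\mapsto q^{-1}$, which fixes $\eta$ and commutes with $B_1$ and $B_2$. For each canonical basis vector $v$, the set $v+q^{-1}\mathcal L$ contains exactly one $\psi_\imath$-fixed vector $v^\imath$.

* **ıCanonical basis of $\dot{\mathbf U}^\imath$** [BW, Theorem 6.17]. There is a unique $\mathfrak B_{a,c}\in\dot{\mathbf U}^\imath1_\zeta$ such that $\mathfrak B_{a,c}\eta=(\mathsf F_{a,c}\eta)^\imath$ for all sufficiently large $\lambda$. It is denoted $\mathfrak B^{(a,b,c)}_{i,\zeta}$ in [C].

Attach to $(a,c)$ and $\lambda$ the integers
$$\alpha=(-1)^i\zeta+b-2c+\varsigma_i,\qquad \beta=(-1)^j\zeta+a-2b+3c+\varsigma_j,$$
$$m=\lambda_j-c,\qquad n=\lambda_i-b+c.$$
Since $(-1)^i\zeta=\lambda_j-\lambda_i$, we have
$$\alpha=m-n+\varsigma_i,\qquad \beta=n-m-r+\varsigma_j. \tag{1}$$
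In particular $\alpha+\beta=1-r\le1$, so at most one of $\alpha,\beta$ is positive.

### 1.3. The theorem

For $s\in\mathbb Z$ set $d_0(s)=e_0(s)=1$, and $d_k(s)=e_k(s)=0$ for $k<0$. For $k\ge1$ set
$$d_k(s)=\frac{(-1)^k}{[k]!}\times\begin{cases}\prod_{l=0}^{k-1}[s+2l]&s\text{ even},\\[3pt] [s+k-1]\prod_{l=0}^{k-2}[s+1+2l]&s\text{ odd},\end{cases}$$
$$e_k(s)=\frac{1}{[k]!}\times\begin{cases}\prod_{l=0}^{k-1}[s+k-1-2l]&s+k\text{ odd},\\[3pt] [s]\prod_{l=0}^{k-2}[s+k-2-2l]&s+k\text{ even}.\end{cases}$$

**Theorem 1** (Chen [C, Theorems 7.1–7.4]).

(a) *If $\alpha\le0$ and $\beta\le0$, then $\mathfrak B_{a,c}=\mathsf M_{a,c}$.*

(b) *If $\alpha>0$, then*
$$\mathfrak B_{a,c}=\sum_{k=0}^c d_k(\alpha)\,\mathsf M_{a,c-k},\qquad \mathsf M_{a,c}=\sum_{k=0}^c e_k(\alpha)\,\mathfrak B_{a,c-k}.$$

(c) *If $\beta>0$, then*
$$\mathfrak B_{a,c}=\sum_{k=0}^a d_k(\beta)\,\mathsf M_{a-k,c},\qquad \mathsf M_{a,c}=\sum_{k=0}^a e_k(\beta)\,\mathfrak B_{a-k,c}.$$

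(d) *In every $L(\lambda)$, the vector $\mathfrak B_{a,c}\eta$ equals $(\mathsf F_{a,c}\eta)^\imath\neq0$ if $m,n\ge0$, and is zero otherwise.*

By (d), applying (a)–(c) to $\eta$ gives the module versions of these formulas, which are the theorems of [C, Sections 4–6].

### 1.4. What is new

The formulas of Theorem 1 are Chen's. The new contribution is the proof. We show that $d_k$ and $e_k$ connect two bases of $\mathbb Q(q)[[z]]$ (Lemma 3). Up to a common factor, the first basis consists of the generating functions of the monomials. Hence the second consists of the generating functions of the candidates for the ıcanonical basis. This gives the following product formula, in which no cancellation is left to control.

For integers $m\ge0$ and $\gamma\le m+1$, define $T_y(\gamma,m)$ by
$$\sum_{y\ge0}q^{\gamma y+\binom{y+1}2}\,T_y(\gamma,m)\,z^y=\prod_{l=1}^{\lceil\gamma/2\rceil}\frac1{1-q^{4l}z^2}\ \prod_{l=\gamma-m}^{\min(\gamma,0)}\frac1{1-q^{2l}z}. \tag{2}$$

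**Theorem 2.** *If $m,n\ge0$, then in all three cases of Theorem 1,*
$$(\mathsf F_{a,c}\eta)^\imath=\sum_{x=0}^a\sum_{y=0}^c q^{-xy}\,T_x(\beta,n)\,T_y(\alpha,m)\,\mathsf F_{a-x,c-y}\,\eta. \tag{3}$$
*All the coefficients lie in $\mathbb Z_{\ge0}[q^{-1}]$.*

Expanding the two products in (2) by the $q$-binomial theorem gives the positive sums of [C, Section 8].

Apart from the definitions above, the proof uses only the $q$-binomial theorem and elementary $U_q(\mathfrak{sl}_2)$ theory. No result of [C] or [WZ] is assumed. In Section 5 we also deduce the other main result of [C], which concerns the standardized canonical basis.

## 2. Two bases of $\mathbb Q(q)[[z]]$

For $\gamma\ge0$ put
$$z_\gamma=q^{\binom{\gamma+1}2}z^\gamma,\qquad f_\gamma=\frac{z_\gamma}{\prod_{l=1}^{\gamma}(1-q^{2l}z)},\qquad g_\gamma=\frac{z_\gamma}{\prod_{l=1}^{\lceil\gamma/2\rceil}(1-q^{4l}z^2)}.$$
Both $f_\gamma$ and $g_\gamma$ have lowest term $z_\gamma$. So every power series is uniquely a possibly infinite linear combination of the $f_\gamma$, and likewise of the $g_\gamma$.

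Expansions in bases of this kind are classical in $q$-Lagrange inversion (see [GS]). We do not claim that the next lemma is new as a $q$-series identity.

**Lemma 3.** *For all $\gamma\ge0$,*
$$g_\gamma=\sum_{k\ge0}d_k(\gamma)f_{\gamma+k},\qquad f_\gamma=\sum_{k\ge0}e_k(\gamma)g_{\gamma+k}.$$

*Proof.* Let $\epsilon_s$ be $0$ for even $s$ and $1$ for odd $s$. For $\gamma\ge1$,
$$z^{-1}f_\gamma=q^\gamma f_{\gamma-1}+q^{2\gamma}f_\gamma,\qquad z^{-1}g_\gamma=q^\gamma g_{\gamma-1}+\epsilon_\gamma q^{\gamma+1}g_{\gamma+1}. \tag{4}$$
Indeed, $(1-q^{2\gamma}z)f_\gamma=q^\gamma zf_{\gamma-1}$ and $(1-\epsilon_\gamma q^{2\gamma+2}z^2)g_\gamma=q^\gamma zg_{\gamma-1}$, while $g_{\gamma+1}=q^{\gamma+1}zg_\gamma$ for odd $\gamma$.

Write $g_\gamma=\sum_k D_k(\gamma)f_{\gamma+k}$ and $f_\gamma=\sum_k D'_k(\gamma)g_{\gamma+k}$, with coefficients zero for $k<0$. Multiply these by $z^{-1}$ and use (4). Comparing coefficients of $f_{\gamma+k-1}$ and of $g_{\gamma+k-1}$ respectively gives, for $\gamma\ge1$ and $k\ge0$,
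$$q^kD_k(\gamma)+q^{\gamma+2k-2}D_{k-1}(\gamma)=D_k(\gamma-1)+\epsilon_\gamma\, q\,D_{k-2}(\gamma+1), \tag{5}$$
$$q^{-k}D'_k(\gamma-1)+q^{\gamma-k}D'_{k-1}(\gamma)=D'_k(\gamma)+\epsilon_{\gamma+k}\,q^{-1}D'_{k-2}(\gamma). \tag{6}$$
Also $D_k(0)=D'_k(0)=\delta_{k,0}$, since $f_0=g_0=1$. These conditions determine $D$ and $D'$, by induction on $k$ and, for fixed $k$, on $\gamma$.

The values $d_k(0)$ and $e_k(0)$ are correct, because for $k\ge1$ each contains the factor $[0]$. It remains to check the recurrences. We claim that for all $s\in\mathbb Z$ and $k\ge0$,
$$q^kd_k(s)+q^{s+2k-2}d_{k-1}(s)=d_k(s-1)+\epsilon_s\,q\,d_{k-2}(s+1). \tag{7}$$
This gives (5) for $d$. It also gives (6) for $e$. Indeed, the definitions show that $e_k(\gamma)=d_k(1-\gamma-k)$, so (6) for $e$ is (7) with $s=2-\gamma-k$ and $q$ replaced by $q^{-1}$.

To prove (7) we use
$$q^u[v]-q^v[u]=[v-u]. \tag{8}$$
The case $k=0$ is trivial. Since $d_1(s)=-[s]$, the case $k=1$ is (8) with $(u,v)=(1,s)$. Now let $k\ge2$.

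If $s$ is even, take out the common factor $\frac{(-1)^k}{[k]!}\prod_{l=0}^{k-2}[s+2l]$. What remains of (7) is
$$q^k[s+2k-2]-q^{s+2k-2}[k]=[s+k-2],$$
which is an instance of (8).

If $s$ is odd, take out the common factor $\frac{(-1)^k}{[k]!}\prod_{l=0}^{k-3}[s+1+2l]$ and move $d_k(s-1)$ to the left. What remains is
$$\bigl(q^k[s+k-1]-[s-1]\bigr)[s+2k-3]-q^{s+2k-2}[k][s+k-2]=q[k][k-1].$$
By (8), the first parenthesis equals $q^{s+k-1}[k]$. So the left side is
$$q[k]\bigl(q^{s+k-2}[s+2k-3]-q^{s+2k-3}[s+k-2]\bigr),$$
and this equals $q[k][k-1]$ by (8) again. ∎

## 3. The monomials acting on $\eta$

For $\gamma\in\mathbb Z$ and $m,y\ge0$ put
$$S_y(\gamma,m)=q^{(\gamma-m)y-\binom{y+1}2}{m+y\brack y}.$$
The $q$-binomial theorem gives
$$\sum_{y\ge0}q^{\gamma y+\binom{y+1}2}\,S_y(\gamma,m)\,z^y=\prod_{l=\gamma-m}^{\gamma}\frac1{1-q^{2l}z}. \tag{9}$$
Comparing with (2), we see that $S_y(\gamma,m)=T_y(\gamma,m)$ when $\gamma\le0$.

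The next lemma is due to Wang and Zhang [WZ, Section 5]. We include a proof.

**Lemma 4.** *If $m<0$ or $n<0$, then $\mathsf M_{a,c}\eta=0$. If $m,n\ge0$, then $\mathsf F_{a,c}\eta\ne0$ and*
$$\mathsf M_{a,c}\eta=\sum_{x=0}^a\sum_{y=0}^c q^{-xy}\,S_x(\beta,n)\,S_y(\alpha,m)\,\mathsf F_{a-x,c-y}\,\eta. \tag{10}$$

*Proof.* Let $\{h,h'\}=\{1,2\}$, and write $B_h=F_h+H$ with $H=q^{\varsigma_h}E_{h'}K_h^{-1}$. Then
$$HF_h=q^2F_hH,\qquad H^t=q^{t\varsigma_h+\binom t2}E_{h'}^tK_h^{-t}.$$
The $q$-binomial theorem gives $B_h^{(s)}=\sum_t q^{t(s-t)}F_h^{(s-t)}H^{(t)}$. Say that $v$ has $h$-weight $\mu$ if $K_hv=q^\mu v$. For such a vector,
$$B_h^{(s)}v=\sum_{t=0}^s q^{(s+\varsigma_h-\mu)t-\binom{t+1}2}F_h^{(s-t)}E_{h'}^{(t)}v. \tag{11}$$
If moreover $v\ne0$ and $E_hv=0$, then $F_h^{(s)}v\neq0$ exactly for $0\le s\le\mu$, and
$$E_h^{(t)}F_h^{(s)}v={\mu-s+t\brack t}F_h^{(s-t)}v, \tag{12}$$
where negative divided powers are zero.

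We apply the three factors of $\mathsf M_{a,c}$ in turn. By (11), $B_j^{(c)}\eta=F_j^{(c)}\eta$. This vanishes if $m<0$, so assume $m\ge0$. Its $i$-weight is $\lambda_i+c$, and $b+\varsigma_i-(\lambda_i+c)=\alpha-m$. Hence (11) and (12) give
$$B_i^{(b)}B_j^{(c)}\eta=\sum_{y=0}^cS_y(\alpha,m)\,v_y,\qquad v_y=F_i^{(b-y)}F_j^{(c-y)}\eta.$$

The nonzero vector $F_j^{(c-y)}\eta$ is killed by $E_i$ and has $i$-weight $(b-y)+n$. So every $v_y$ vanishes if $n<0$. If $n\ge0$, then $v_y\ne0$ and
$$E_i^{(x)}v_y={n+x\brack x}F_i^{(b-x-y)}F_j^{(c-y)}\eta.$$
The $j$-weight of $v_y$ is $\mu=m+a+r+y$, and $a+\varsigma_j-\mu=\beta-n-y$. So (11) gives
$$B_j^{(a)}v_y=\sum_{x=0}^aq^{-xy}S_x(\beta,n)\,\mathsf F_{a-x,c-y}\,\eta,$$
which proves (10).

Finally, $F_j^{(a)}$ is injective on vectors of $j$-weight at least $a$ in a finite-dimensional module. Hence $\mathsf F_{a,c}\eta=F_j^{(a)}v_0\ne0$. ∎

## 4. Proof of Theorems 1 and 2

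Let $C_{a,c}\in\dot{\mathbf U}^\imath1_\zeta$ be the combination of monomials that Theorem 1(a), (b) or (c) claims to equal $\mathfrak B_{a,c}$. It does not depend on $\lambda$.

In Steps 1–3 we assume $m,n\ge0$. By (1) we then have $\alpha\le m+1$ and $\beta\le n+1$.

**Step 1: $C_{a,c}\eta$ equals the right side of (3).**

Let $1\le\gamma\le m+1$, and put $R=\prod_{l=\gamma-m}^0(1-q^{2l}z)^{-1}$. This product depends only on $\gamma-m$. Since $z_{\gamma+y}=q^{\gamma y+\binom{y+1}2}z^yz_\gamma$, formulas (9) and (2) say that
$$\sum_{y\ge0}S_y(\gamma+k,m+k)\,z_{\gamma+k+y}=R\,f_{\gamma+k}\quad(k\ge0),\qquad \sum_{y\ge0}T_y(\gamma,m)\,z_{\gamma+y}=R\,g_\gamma.$$
Multiply the first identity of Lemma 3 by $R$ and compare coefficients of $z_{\gamma+y}$. We obtain
$$\sum_{k=0}^yd_k(\gamma)\,S_{y-k}(\gamma+k,m+k)=T_y(\gamma,m). \tag{13}$$

In case (a), the claim is just (10), because $S=T$ when the first argument is nonpositive.

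In case (b), replacing $c$ by $c-k$ changes $(\alpha,m,\beta,n)$ to $(\alpha+k,m+k,\beta-k,n)$. Also $S_x(\beta-k,n)=q^{-kx}S_x(\beta,n)$. By (10) and (13), the coefficient of $\mathsf F_{a-x,c-y}\eta$ in $C_{a,c}\eta$ is therefore
$$\sum_{k=0}^yd_k(\alpha)\,q^{-x(y-k)}S_x(\beta-k,n)\,S_{y-k}(\alpha+k,m+k)=q^{-xy}S_x(\beta,n)\,T_y(\alpha,m).$$
Since $\beta\le0$, we have $S_x(\beta,n)=T_x(\beta,n)$, as required.

In case (c), replacing $a$ by $a-k$ changes $(\beta,n,\alpha,m)$ to $(\beta+k,n+k,\alpha-k,m)$. The coefficients in (10) are symmetric under $(x,\beta,n)\leftrightarrow(y,\alpha,m)$. So the same calculation applies with these letters exchanged.

**Step 2: $T_0=1$, and $T_y(\gamma,m)\in q^{-1}\mathbb Z_{\ge0}[q^{-1}]$ for $y\ge1$.**

Substituting $z=q^{-\gamma-1}u$ in (2) gives
$$\sum_{y\ge0}q^{\binom y2}T_y(\gamma,m)\,u^y=\prod_{l=1}^{\lceil\gamma/2\rceil}\frac1{1-q^{4l-2\gamma-2}u^2}\ \prod_{l=\gamma-m}^{\min(\gamma,0)}\frac1{1-q^{2l-\gamma-1}u}.$$
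In the first product $4l-2\gamma-2\le0$. In the second, $2l-\gamma-1\le-|\gamma|-1<0$. Hence $T_y\in q^{-\binom y2}\mathbb Z_{\ge0}[q^{-1}]$, which settles $y\ge2$. For $y=1$ only the second product contributes, and its exponents are strictly negative.

**Step 3: $C_{a,c}=\mathfrak B_{a,c}$.**

Steps 1 and 2 show that $C_{a,c}\eta\in\mathsf F_{a,c}\eta+q^{-1}\mathcal L$. This vector is fixed by $\psi_\imath$, because the $d_k$ are invariant under $q\mapsto q^{-1}$. Therefore
$$C_{a,c}\eta=(\mathsf F_{a,c}\eta)^\imath\qquad\text{whenever }m,n\ge0.$$
This proves Theorem 2. Since $m,n\ge0$ for all large $\lambda$, it also gives $C_{a,c}=\mathfrak B_{a,c}$. We have now proved (a), the first formulas in (b) and (c), and the nonzero case of (d).

**Step 4: the inverse formulas.**

Substituting the first identity of Lemma 3 into the second gives
$$\sum_{k+l=y}e_k(\gamma)\,d_l(\gamma+k)=\delta_{y,0}.$$
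If $\alpha>0$, the first formula of (b) applies to every pair $(a,c-k)$, with parameter $\alpha+k>0$. Thus
$$\sum_{k=0}^ce_k(\alpha)\,\mathfrak B_{a,c-k}=\sum_{k+l\le c}e_k(\alpha)\,d_l(\alpha+k)\,\mathsf M_{a,c-k-l}=\mathsf M_{a,c}.$$
For $\beta>0$, lower $a$ instead of $c$ and use $\beta$ in place of $\alpha$.

**Step 5: the zero case of (d).**

Suppose $\min(m,n)<0$. In case (a), Lemma 4 gives $\mathfrak B_{a,c}\eta=0$ directly.

In case (b), formula (1) gives $m\ge n$, so $n<0$. All the monomials $\mathsf M_{a,c-k}$ have this same value of $n$, so they all kill $\eta$ by Lemma 4.

In case (c), formula (1) gives $n\ge m$, so $m<0$. All the monomials $\mathsf M_{a-k,c}$ have this same value of $m$, so they too kill $\eta$. ∎

## 5. The standardized canonical basis

We finish by deducing Chen's formulas for the standardized canonical basis. Limits are taken in $\mathbb Q((q^{-1}))$, as $\lambda_1,\lambda_2\to\infty$ with $\lambda_1-\lambda_2=\zeta$.

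Lusztig's nondegenerate bilinear forms on $L(\lambda)$ and $\mathbf U^-$ satisfy $\lim(v'\eta,v\eta)=(v',v)$ for $v,v'\in\mathbf U^-$ [L, Chapter 19]. By [BWW], as recalled in [C, Section 2.4], there is a linear isomorphism $\jmath:\dot{\mathbf U}^\imath1_\zeta\to\mathbf U^-$ such that
$$(\jmath(u),v)=\lim(u\eta,v\eta)\qquad\text{for all }v\in\mathbf U^-.$$
The standardized canonical basis consists of the elements $\Delta_{a,c}=\jmath^{-1}(\mathsf F_{a,c})$.

Put $p=q^{-2}$ and $(p)_y=\prod_{l=1}^y(1-p^l)$.

**Theorem 5** (Chen [C, Theorem 3.2]). *Let $w_{x,y}=q^{(\beta-1)x+(\alpha-1)y-xy}/\bigl((p)_x(p)_y\bigr)$. Then*
$$\mathsf M_{a,c}=\sum_{x=0}^a\sum_{y=0}^cq^{-\binom x2-\binom y2}\,w_{x,y}\,\Delta_{a-x,c-y},$$
$$\Delta_{a,c}=\sum_{x=0}^a\sum_{y=0}^c(-1)^{x+y}q^{\binom x2+\binom y2}\,w_{x,y}\,\mathsf M_{a-x,c-y}.$$

*Proof.* As $m\to\infty$,
$$S_y(\gamma,m)=q^{(\gamma-1)y-\binom y2}\prod_{l=1}^y\frac{1-p^{m+l}}{1-p^l}\ \longrightarrow\ \frac{q^{(\gamma-1)y-\binom y2}}{(p)_y}.$$
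Pair (10) with $v\eta$ and pass to the limit. Nondegeneracy of the form on $\mathbf U^-$ gives the first formula.

For the second, define operators on the span of the $\Delta_{a,c}$ by
$$X\Delta_{a,c}=q^{\beta-1}\Delta_{a-1,c},\qquad Y\Delta_{a,c}=q^{\alpha-1}\Delta_{a,c-1}.$$
Here $\alpha,\beta$ are the integers attached to $(a,c)$, and terms with a negative index are zero. These operators are locally nilpotent, and
$$X^xY^y\Delta_{a,c}=Y^yX^x\Delta_{a,c}=q^{(\beta-1)x+(\alpha-1)y-xy+\binom x2+\binom y2}\Delta_{a-x,c-y}.$$
So the first formula says that $\mathsf M_{a,c}=\Phi(X)\Phi(Y)\Delta_{a,c}$, where $\Phi(u)=\sum_yp^{\binom y2}u^y/(p)_y$.

Euler's limiting cases of the $q$-binomial theorem give $\Phi(u)^{-1}=\sum_y(-u)^y/(p)_y$ [GR, Section 1.3]. Therefore
$$\Phi(X)^{-1}\Phi(Y)^{-1}\Delta_{a,c}=\sum_{x,y}(-1)^{x+y}q^{\binom x2+\binom y2}\,w_{x,y}\,\Delta_{a-x,c-y}.$$
Applying $\Phi(X)\Phi(Y)$ to both sides gives the second formula. ∎

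The same passage to the limit in (3) expresses the ıcanonical basis directly in the standardized one:
$$\mathfrak B_{a,c}=\sum_{x=0}^a\sum_{y=0}^cq^{-xy}\,T_x(\beta,\infty)\,T_y(\alpha,\infty)\,\Delta_{a-x,c-y}.$$
Here $T_y(\gamma,\infty)$ is defined by (2), with the second product taken over all $l\le\min(\gamma,0)$.
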